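\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,enumerate,microtype}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\sym}{\mathrm{Sym}(\N)}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Lwow}{\mathcal{L}_{\omega_1,\omega}}
\newcommand{\extent}[1]{\llbracket #1\rrbracket}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Rooted models and properly ergodic structures]{Rooted models and properly ergodic structures: a short proof}
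\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ackerman, Freer, Kruckman, and Patel showed that a countable set of $\Lwow$-sentences holds almost surely under some properly ergodic $\sym$-invariant measure exactly when, for some countable fragment, it has a rooted model with trivial definable closure, and that there are then continuum-many such measures. We give a short, self-contained proof that needs no transfinite analysis, Aldous--Hoover--Kallenberg representation, Morleyization, or rescaling of measures. Roots are found by applying Poincar\'e recurrence to a minimal blocking set. The measures come from one Borel structure in which every dense subset is a model and no two disjoint dense subsets are isomorphic.
\end{abstract}

\maketitle

\begin{small}
\setcounter{tocdepth}{2}
\tableofcontents
\end{small}

\section{Introduction}

A random structure on $\N$ may be built by a rule that treats all points alike, and one can ask what the result looks like up to isomorphism. Sometimes there is a single answer: independent fair coin tosses on pairs almost surely give the Rado graph. Sometimes every isomorphism type has probability $0$. The theories that admit ergodic constructions of the second kind were determined by Ackerman, Freer, Kruckman, and Patel \cite[Theorem~6.7]{AFKrP}. The purpose of this paper is to give a simpler proof of their theorem.

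\subsection{Ergodic structures}

An \emph{ergodic structure} is an ergodic $\sym$-invariant probability measure on the structures with domain $\N$ in a fixed countable relational language. Petrov and Vershik \cite{PV} obtained such measures on universal graphs by sampling independent points from a continuum-sized Borel graph. Extending their method, Ackerman, Freer, and Patel proved that trivial definable closure is the exact condition for a countable structure \cite{AFP}, or a complete theory in a countable fragment of $\Lwow$ \cite{AFP2}, to carry an ergodic structure.

\subsection{Properly ergodic structures}

An ergodic structure is \emph{properly ergodic} if all isomorphism classes are null. Families of examples were built by inverse limits in \cite{AFNP}. The theorem of \cite{AFKrP}, which is Theorem~\ref{thm:main} below, identifies what must be added to trivial definable closure to get a properly ergodic model. The theory must have a model that is \emph{rooted} for some formula $\chi$, meaning that the realizations of any one type containing $\chi$ have a point in common. The theorem also says that one properly ergodic model yields continuum-many.

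The only earlier proof we know is that of \cite{AFKrP}; see also Kruckman's thesis \cite{Kruckman}. It has four parts, and we simplify each of them.

\begin{enumerate}[(a)]
\item To find $\chi$, the original proof builds a tower of fragments of length $\omega_1$ and shows that it stabilizes. We choose one fragment that minimizes the probability that two independent samples give a tuple the same type.
\item To find roots, it conditions on the variables of an Aldous--Hoover--Kallenberg representation. We use only recurrence and the independence of disjoint tuples. Independence shows that any two realizations of a null type meet. Recurrence then shows that a minimal set meeting all realizations is contained in each of them.
\item To build a measure, it passes to a Morleyized theory with omitted types and forms an inverse limit of finite probability spaces. We build a Borel model directly, with no measure in sight, and verify it by one induction on formulas.
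\item To get continuum-many measures, it invokes a rescaling result from \cite{AFKwP}. In our model, disjoint dense sets are never isomorphic. This one fact gives both proper ergodicity and continuum-many measures, the latter by varying the bias of a coin.
\end{enumerate}

The argument gives a little more than the original statement. The measures are carried by pairwise disjoint sets of isomorphism types, and rootedness can be weakened to the condition that any two realizations of a type containing $\chi$ meet.

Several ingredients are borrowed. The overall plan, and the back-and-forth argument in (a), are those of \cite{AFKrP}. Building a Borel structure by repeatedly duplicating points, and then sampling from it, is the method of \cite{PV,AFP,AFNP,AFP2,AFKrP}. Baldwin and Laskowski \cite[\S6.1]{BL} gave a measure-free Henkin construction of continuum-sized models from trivial definable closure, and (c) is close to theirs in spirit. The two lemmas of \S\ref{sec:lemmas} are standard. What we believe to be new is the use of minimization in (a), the blocking argument in (b), and the use of disjoint dense sets in (d).

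\subsection{Outline of paper}

Section~\ref{sec:prelim} fixes notation and proves the recurrence and independence lemmas. Section~\ref{sec:examples} contains two motivating examples, on which no proof depends. Part (a) is carried out in Section~\ref{sec:analysis}, part (b) in Section~\ref{sec:rooted}, and parts (c) and (d) in Section~\ref{sec:construction}, which ends with the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Infinitary logic and ergodic structures}

Fix a countable relational language $L$, and let $\Str_L$ be the space of $L$-structures with domain $\N$, with its usual product topology. The group $\sym$ acts on $\Str_L$ by relabelling, and the orbits, which are Borel, are the isomorphism classes. Tuples are finite. Two tuples \defn{meet} if they have an entry in common, and are \defn{disjoint} otherwise.

For a formula $\varphi(\bar x)$ of $\Lwow$ and a tuple $\bar a$ from $\N$, the set
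\[
\extent{\varphi(\bar a)}=\{M\in\Str_L\mid M\models\varphi(\bar a)\}
\]
is Borel, and $\sigma\extent{\varphi(\bar a)}=\extent{\varphi(\sigma\bar a)}$ for $\sigma\in\sym$.

\begin{definition}
An \defn{ergodic structure} is a $\sym$-invariant Borel probability measure $\mu$ on $\Str_L$ such that $\mu(X)\in\{0,1\}$ whenever $X$ is Borel and $\mu(X\triangle\sigma X)=0$ for all $\sigma\in\sym$. It is \defn{properly ergodic} if every orbit is null.
\end{definition}

We write $\mu(\varphi)$ for $\mu(\extent{\varphi(\bar a)})$, where $\bar a$ is any tuple of distinct elements; by invariance the choice does not matter. Every sentence has measure $0$ or $1$. We write $\mu\models\Sigma$ if every sentence in $\Sigma$ has measure $1$.

A \defn{fragment} is a set of $\Lwow$-formulas that includes the atomic formulas and is closed under subformulas, finite Boolean combinations, quantification, and substitution of free variables. Countably many formulas generate a countable fragment. We take $\neg$, $\bigvee$ (finite or countable), and $\exists$ as primitive, and treat $\bigwedge$ and $\forall$ as abbreviations. Up to logical equivalence this does not change the fragments.

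Let $F$ be a countable fragment. A \defn{complete $F$-theory} is the set $\Th_F(M)$ of sentences of $F$ true in some structure $M$. An \defn{$F$-type} is the set $\tp_F^M(\bar a)$ of formulas $\varphi(\bar x)\in F$ true of some tuple $\bar a$ in some structure $M$. For an $F$-type $p$, let $\theta_p(\bar x)$ be the conjunction of $p$, and put $\mu(p)=\mu(\theta_p)$.

\subsection{Trivial definable closure}

\begin{definition}\label{def:dcl}
A complete $F$-theory $T=\Th_F(M)$ has \defn{trivial definable closure} (\defn{trivial dcl}) if, whenever $\varphi\in F$ and $M\models\varphi(\bar a,b)$ with $b$ not in $\bar a$, there is $b'\neq b$, also not in $\bar a$, with $M\models\varphi(\bar a,b')$.
\end{definition}

For each $\varphi$, this says that the sentence $\exists\bar x\,\exists!y\,\bigl(\bigwedge_i y\neq x_i\wedge\varphi(\bar x,y)\bigr)$ is not in $T$. So the condition depends only on $T$, and it agrees with the definition in \cite{AFKrP}.

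\subsection{Recurrence and independence}\label{sec:lemmas}

The first lemma is Poincar\'e's recurrence theorem. It is a version for tuples of the argument in \cite[Theorem~4.1]{AFP}.

\begin{lemma}[Recurrence]\label{lem:recurrence}
Let $\mu$ be an ergodic structure and $\varphi(\bar x,\bar y)$ a formula of $\Lwow$. Almost every $M$ has the following property. If $\bar a$ and $\bar b$ are disjoint, $M\models\varphi(\bar a,\bar b)$, and $S\subseteq\N$ is finite, then $M\models\varphi(\bar a,\bar b')$ for some $\bar b'$ disjoint from $S$.
\end{lemma}

\begin{proof}
There are countably many triples $(\bar a,\bar b,S)$, so we may fix one. Choose $\sigma\in\sym$ that fixes $\bar a$ pointwise and puts each element of $\bar b$ on its own infinite cycle, whose other points avoid $S$. Let $E=\extent{\varphi(\bar a,\bar b)}$ and $W=E\setminus\bigcup_{j\geq1}\sigma^jE$. The sets $\sigma^iW$ for $i\in\N$ are pairwise disjoint and have equal measure, so $W$ is null. Thus almost every $M\in E$ satisfies $\varphi(\bar a,\sigma^j\bar b)$ for some $j\geq1$, and $\sigma^j\bar b$ is disjoint from $S$.
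\end{proof}

\begin{corollary}\label{cor:dcl}
If $\mu$ is an ergodic structure and $F$ is a countable fragment, then $\Th_F(M)$ has trivial dcl for almost every $M$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:recurrence} to each $\varphi(\bar x,y)\in F$, with $S$ the set of entries of $\bar ab$.
\end{proof}

The second lemma is the well-known fact that ergodic structures are dissociated; see \cite[Lemma~7.35]{Kallenberg}, and \cite[Theorem~3.4]{JT} for more general groups. We include the usual averaging proof, which applies directly to infinitary formulas.

\begin{lemma}[Independence]\label{lem:independence}
Let $\mu$ be an ergodic structure and $F$ a countable fragment. If $\bar a$ and $\bar b$ are disjoint tuples of distinct elements, then $\tp^M_F(\bar a)$ and $\tp^M_F(\bar b)$ are independent $2^F$-valued random variables.
\end{lemma}

\begin{proof}
Since $F$ is closed under finite conjunctions, it suffices to show that $\extent{\varphi(\bar a)}$ and $\extent{\psi(\bar b)}$ are independent for $\varphi,\psi\in F$. Let $n$ be the length of $\bar a$. Take pairwise disjoint $n$-tuples $\bar a_1,\bar a_2,\dots$ of distinct elements, and for $\sigma\in\sym$ put
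\[
f_k=\frac1k\sum_{i=1}^k 1_{\extent{\varphi(\bar a_i)}},\qquad
f_k^\sigma=f_k\circ\sigma^{-1}=\frac1k\sum_{i=1}^k 1_{\extent{\varphi(\sigma\bar a_i)}}.
\]
By invariance, $\extent{\varphi(\bar a_i)}\cap\extent{\varphi(\sigma\bar a_j)}$ has the same measure $c$ whenever $\bar a_i$ and $\sigma\bar a_j$ are disjoint. Each $\bar a_i$ meets at most $n$ of the tuples $\sigma\bar a_j$. So in $L^2(\mu)$ we have $|\langle f_k,f_l^\sigma\rangle-c|\leq n/l$. As $\|f_l^\sigma\|=\|f_l\|$, it follows that
\[
\|f_k-f_l^\sigma\|^2\leq n/k+3n/l .
\]
Taking $\sigma$ to be the identity, we see that $f_k$ converges in $L^2$ to some $f$. Taking $\sigma$ arbitrary, we see that $f=f\circ\sigma^{-1}$ almost everywhere. By ergodicity, $f$ is almost everywhere equal to its mean $\mu(\varphi)$. All but finitely many $\bar a_i$ are disjoint from $\bar b$, so invariance gives
\[
\mu\bigl(\extent{\varphi(\bar a)}\cap\extent{\psi(\bar b)}\bigr)=\lim_k\,\langle f_k,1_{\extent{\psi(\bar b)}}\rangle=\mu(\varphi)\,\mu(\psi).\qedhere
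\]
\end{proof}

Besides Fubini's theorem and the strong law of large numbers, we will quote two classical results. The Hewitt--Savage law \cite{HS} says that, for an i.i.d.\ sequence, an event invariant under all finitely supported permutations of the indices has probability $0$ or $1$. Since these permutations form a countable group, the same holds for almost surely invariant events. Lusin's theorem \cite[Theorem~21.10]{Kechris} says that analytic sets, in particular images of Borel sets under Borel maps between Polish spaces, are measurable for every Borel probability measure.

\section{Examples}\label{sec:examples}

The first example, from \cite[Example~3.4]{AFKrP}, shows how roots arise.

\begin{example}[The max random graph]
Give the points of $\N$ independent uniform labels in $2^\N$. For $i\neq j$, let $R_m(i,j)$ hold if the lexicographically larger of the two labels has $m$th digit $1$. The type of a pair of distinct points records one label, so it has measure $0$. Almost surely the labels are distinct, and then all pairs of a given type contain the point that carries this label.
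\end{example}

The second shows what a proof of rootedness has to exclude.

\begin{example}[A triangle]
Suppose that the realizations of a $2$-type $p$ in some structure are the pairs of distinct elements of $\{a,b,c\}$. Any two of them meet, but no point lies in all of them. However, $c$ is the only point outside $\{a,b\}$ that lies in a pair with the same type as $(a,b)$. This describes $c$ over $(a,b)$ by a formula of $\Lwow$ that does not mention $p$. One application of Lemma~\ref{lem:recurrence} therefore excludes such triangles almost surely, for all $p$ at once.
\end{example}

\section{Morley--Scott analysis in one step}\label{sec:analysis}

We first show that proper ergodicity is witnessed by types of measure $0$. This is the direction of \cite[Theorem~4.7]{AFKrP} that we need.

\begin{theorem}\label{thm:null}
Let $\mu$ be properly ergodic and let $F$ be a countable fragment. There are a countable fragment $F'\supseteq F$ and a formula $\chi(x_0,\dots,x_{n-1})\in F'$, with $n\geq1$, such that $\chi$ implies that its variables are distinct, $\mu(\chi)>0$, and $\mu(p)=0$ for every $F'$-type $p$ containing $\chi$.
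\end{theorem}

\begin{proof}
For a countable fragment $G\supseteq F$ and $n\in\N$, let
\[
s_n(G)=(\mu\times\mu)\bigl\{(M,N)\mid \tp_G^M(0,\dots,n-1)=\tp_G^N(0,\dots,n-1)\bigr\}.
\]
Enlarging $G$ cannot increase $s_n(G)$, and countably many countable fragments are contained in a single one. So we can fix $G$ at which every $s_n$ attains its infimum.

If $p(\bar x)$ is a $G$-type in $n$ variables and $\psi(\bar x)$ is any formula of $\Lwow$, then adjoining $\psi$ to $G$ lowers $s_n$ by at least $\mu(\theta_p\wedge\psi)\,\mu(\theta_p\wedge\neg\psi)$. Hence
\begin{equation}\label{eq:decide}
\mu(\theta_p\wedge\psi)=0\quad\text{or}\quad\mu(\theta_p\wedge\neg\psi)=0.
\end{equation}

Let $P_n$ be the countable set of $G$-types in $x_0,\dots,x_{n-1}$ of positive measure, and let
\[
\chi_n(\bar x)=\bigwedge_{i<j<n}x_i\neq x_j\ \wedge\bigwedge_{p\in P_n}\neg\theta_p(\bar x).
\]
By ergodicity, $P_0$ consists of one type, of measure $1$. In particular $\mu(\chi_0)=0$.

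Suppose that $\mu(\chi_n)=0$ for all $n$. By \eqref{eq:decide} and countable additivity, there is a set $Z\subseteq\Str_L$ of measure $1$ such that:
\begin{itemize}
\item in every member of $Z$, every $n$-tuple of distinct elements has its $G$-type in $P_n$;
\item for $p\in P_n$ and $q\in P_{n+1}$, the formula $\exists y\,\theta_q(\bar x,y)$ has the same truth value at all realizations of $p$ in all members of $Z$.
\end{itemize}
Let $M,N\in Z$. Their empty tuples have the same $G$-type. Suppose $\bar a$ in $M$ and $\bar b$ in $N$ are $n$-tuples of distinct elements with the same $G$-type, and $c\in M$ is not in $\bar a$. Then $q=\tp^M_G(\bar ac)$ lies in $P_{n+1}$, so $N\models\exists y\,\theta_q(\bar b,y)$. The same holds with $M$ and $N$ exchanged, so $M\cong N$ by back-and-forth. Thus $Z$ lies in one orbit, contrary to proper ergodicity.

So $\mu(\chi_n)>0$ for some $n\geq1$. Let $\chi=\chi_n$, and let $F'$ be generated by $G$ and $\chi$. An $F'$-type containing $\chi$ restricts to a $G$-type outside $P_n$, and so has measure $0$.
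\end{proof}

\section{Rooted models}\label{sec:rooted}

In this section $F$ is a countable fragment, types are $F$-types, and $\chi(\bar x)\in F$ has $n\geq1$ variables.

\begin{definition}\label{def:rooted}
A \defn{root} of a type $p$ in $M$ is an element that occurs in every realization of $p$ in $M$. Suppose that $\chi$ is realized in $M$, and only by tuples of distinct elements. We say that $M$ is
\begin{itemize}
\item \defn{$\chi$-rooted} if every type that contains $\chi$ and is realized in $M$ has a root;
\item \defn{weakly $\chi$-rooted} if any two realizations in $M$ of a type containing $\chi$ meet.
\end{itemize}
\end{definition}

Clearly a $\chi$-rooted structure is weakly $\chi$-rooted.

\begin{remark}
The requirement that $\chi$ be realized is left implicit in \cite[Definition~5.3]{AFKrP}, but it is used in the proof of \cite[Lemma~6.5]{AFKrP}, and the main theorem needs it. Without it, a pure infinite set would be rooted for the formula $x\neq x$, although the empty language has no properly ergodic structure.
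\end{remark}

The next result recovers \cite[Theorem~5.5]{AFKrP}.

\begin{theorem}\label{thm:rooted}
Let $\mu$ be an ergodic structure. Suppose that $\chi$ implies that its variables are distinct, $\mu(\chi)>0$, and $\mu(p)=0$ for every type $p$ containing $\chi$. Then almost every $M$ is $\chi$-rooted.
\end{theorem}

\begin{proof}
By ergodicity, $\chi$ is almost surely realized. For disjoint $n$-tuples $\bar a,\bar b$ of distinct elements, Lemma~\ref{lem:independence} and Fubini's theorem give
\[
\mu\bigl\{M\in\extent{\chi(\bar a)}\mid\tp_F^M(\bar a)=\tp_F^M(\bar b)\bigr\}
=\int_{\extent{\chi(\bar a)}}\mu\bigl(\tp_F^M(\bar a)\bigr)\,d\mu(M)=0.
\]
So almost every $M$ is weakly $\chi$-rooted.

Say that a finite set \defn{blocks} a type if it meets every realization of that type. For tuples of variables $\bar u,\bar v$ of any given lengths, ``$\bar u\bar v$ blocks the type of $\bar x$'' is expressed by the $\Lwow$-formula
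\[
\beta(\bar x\bar u,\bar v)=\forall\bar y\,\Bigl(\bigwedge_{\varphi(\bar x)\in F}\bigl(\varphi(\bar x)\leftrightarrow\varphi(\bar y)\bigr)\rightarrow \bar y\text{ meets }\bar u\bar v\Bigr).
\]
Almost every $M$ is weakly $\chi$-rooted and satisfies the conclusion of Lemma~\ref{lem:recurrence} for each of these countably many formulas. Fix such an $M$, and a type $p$ that contains $\chi$ and is realized in $M$.

Any realization of $p$ blocks $p$. So there is a finite set $B$ that blocks $p$ and is minimal under inclusion, and $B\neq\emptyset$ because $p$ is realized. We show that every realization $\bar a$ of $p$ contains $B$.

Let $\bar c$ list the elements of $B$ in $\bar a$, and let $\bar d$ list the others. Then $M\models\beta(\bar a\bar c,\bar d)$, and $\bar d$ is disjoint from $\bar a\bar c$. Given any realization $\bar b$ of $p$, recurrence provides $\bar d'$ disjoint from $\bar b$ such that $\bar c\bar d'$ blocks $p$. Hence $\bar b$ meets $\bar c$. So $\bar c$ already blocks $p$, and by minimality it lists all of $B$. Thus every element of $B$ is a root of $p$.
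\end{proof}

\section{Constructing properly ergodic structures}\label{sec:construction}

Until Theorem~\ref{thm:main}, fix a countable fragment $F$, a complete $F$-theory $T$ with trivial dcl, a formula $\chi\in F$ in $n$ variables, and a weakly $\chi$-rooted model $M\models T$ of any cardinality.

Let $\Omega=\N\times2^\N$, with the product topology. A \defn{cell of level $k$} is a subset of $\Omega$ obtained by fixing the first coordinate and the first $k$ digits of the second. Each is the union of two cells of level $k+1$, its \defn{halves}.

\begin{definition}
A \defn{labelling of level $k$} is a map $g\colon\{0,\dots,r-1\}\times2^\N\to M$, for some $r\in\N$, that is constant on each cell of level $k$ in its domain and takes different values on different cells. It \defn{separates} a tuple $\bar\alpha$ from $\Omega$ if the entries of $\bar\alpha$ lie in its domain and distinct entries get distinct labels.
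\end{definition}

Trivial dcl is used only through the following observation. Let $A\subseteq M$ and $\Phi\subseteq F$ be finite, and let $a\in A$. Then $a$ has a \defn{twin} $a'\in M\setminus A$, meaning that replacing $a$ by $a'$ throughout a tuple from $A$ does not change the truth value of any formula in $\Phi$. To see this, form the conjunction of all true instances over $A$ of formulas in $\Phi$ and their negations. View it as a formula about $a$ with parameters $A\setminus\{a\}$, and apply Definition~\ref{def:dcl}. In particular, $M$ is infinite.

\begin{lemma}\label{lem:split}
Let $g$ be a labelling of level $k$ and let $\Phi\subseteq F$ be finite. There is a labelling $h$ of level $k+1$, with the same domain, such that
\[
M\models\varphi(g\bar\alpha)\leftrightarrow\varphi(h\bar\alpha)
\]
for all $\varphi\in\Phi$ and all $\bar\alpha$ separated by $g$.
\end{lemma}

\begin{proof}
Treat the cells of level $k$ one at a time. For a cell with label $a$, keep $a$ on one half, and relabel the other half by a twin of $a$ with respect to $\Phi$ and the set of labels currently in use. A tuple separated by $g$ has at most one point in this cell, possibly repeated. So its tuple of labels either stays the same or has $a$ replaced throughout by the twin. No step changes the truth value of a formula in $\Phi$.
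\end{proof}

\begin{theorem}\label{thm:borel}
There is an $L$-structure $\bbM$ with domain $\Omega$ and Borel relations such that:
\begin{enumerate}[\upshape(a)]
\item every dense subset of $\Omega$ induces a model of $T$;
\item disjoint dense subsets of $\Omega$ induce non-isomorphic structures.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1: The labellings.}
List $F$ as $\varphi_0,\varphi_1,\dots$. We choose labellings $g_k$ of level $k$ and finite sets $\Phi_0\subseteq\Phi_1\subseteq\cdots\subseteq F$, beginning with the empty labelling $g_0$. Given $g_k$, let $\Phi_k$ contain the earlier sets, the formula $\varphi_k$, and the following finitely many formulas:
\begin{enumerate}[(i)]
\item for each disjunction among $\varphi_0,\dots,\varphi_k$ and each tuple from $\ran g_k$ that satisfies it, a disjunct that the tuple satisfies;
\item for any two $n$-tuples from $\ran g_k$ with different $F$-types, a formula on which they differ.
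\end{enumerate}
Apply Lemma~\ref{lem:split} to $g_k$ and $\Phi_k$ to get $h$. Extend $h$ to a labelling $g_{k+1}$ of level $k+1$, with strictly larger domain, so that
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item for each formula $\exists y\,\psi(\bar x,y)$ among $\varphi_0,\dots,\varphi_k$ and each tuple from $\ran h$ that satisfies it, $\ran g_{k+1}$ contains a witness.
\end{enumerate}
This is possible because only finitely many witnesses are needed, and any new cells left over can be given unused elements of the infinite set $M$.

\medskip\noindent
\emph{Part 2: The limit.}
Write $\Vdash\varphi(\bar\alpha)$ if $M\models\varphi(g_k\bar\alpha)$ for all large $k$. Every tuple is separated by some $g_k$, and then by all later ones. By Lemma~\ref{lem:split}, if $g_k$ separates $\bar\alpha$ and $\varphi\in\Phi_k$, then the truth value of $\varphi(g_l\bar\alpha)$ is the same for all $l\geq k$. So for such $k$,
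\begin{equation}\label{eq:stable}
\Vdash\varphi(\bar\alpha)\quad\Longleftrightarrow\quad M\models\varphi(g_k\bar\alpha).
\end{equation}
Define $\bbM$ by letting $R(\bar\alpha)$ hold when $\Vdash R(\bar\alpha)$, for $R\in L$. Each relation is the limit inferior of a sequence of clopen sets, so it is Borel.

Let $D\subseteq\Omega$ be dense, and view it as a substructure of $\bbM$. We show by induction on $\varphi\in F$ that, for all $\bar\alpha$ from $D$,
\begin{equation}\label{eq:truth}
D\models\varphi(\bar\alpha)\quad\Longleftrightarrow\quad{}\Vdash\varphi(\bar\alpha).
\end{equation}
For relation symbols this is the definition. For equality it holds because tuples are eventually separated. The negation step follows from \eqref{eq:stable}.

Let $\varphi=\bigvee_i\psi_i$. If $\Vdash\psi_i(\bar\alpha)$ for some $i$, then clearly $\Vdash\varphi(\bar\alpha)$. Conversely, suppose $\Vdash\varphi(\bar\alpha)$ and take $k$ large. By (i), some $\psi_i\in\Phi_k$ holds of $g_k\bar\alpha$, and then $\Vdash\psi_i(\bar\alpha)$ by \eqref{eq:stable}.

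Let $\varphi=\exists y\,\psi(\bar x,y)$. If $\Vdash\psi(\bar\alpha,\gamma)$ for some $\gamma$, then clearly $\Vdash\varphi(\bar\alpha)$. Conversely, suppose $\Vdash\varphi(\bar\alpha)$ and take $k$ large. By (iii), $M\models\psi(g_{k+1}\bar\alpha,b)$ for some $b\in\ran g_{k+1}$. By density we can choose $\gamma\in D$ in the cell that $g_{k+1}$ labels $b$; if this cell contains an entry of $\bar\alpha$, we let $\gamma$ be that entry. Then $g_{k+1}$ separates $\bar\alpha\gamma$, so $\Vdash\psi(\bar\alpha,\gamma)$ by \eqref{eq:stable}.

This proves \eqref{eq:truth}. Applied to sentences, it gives (a).

\medskip\noindent
\emph{Part 3: Disjoint dense sets.}
Suppose $D$ and $D'$ are disjoint, dense, and isomorphic. By (a), some $\bar\alpha$ satisfies $\chi$ in $D$. Let $\bar\gamma$ be its image in $D'$, and choose $k$ such that $\chi\in\Phi_k$ and $g_k$ separates $\bar\alpha\bar\gamma$. Then $g_k\bar\alpha$ and $g_k\bar\gamma$ are disjoint tuples in $M$. By \eqref{eq:stable} and \eqref{eq:truth}, they satisfy $\chi$ and agree on $\Phi_k$. By (ii), they have the same $F$-type. This is impossible, since $M$ is weakly $\chi$-rooted.
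\end{proof}

It remains to sample from $\bbM$.

\begin{theorem}\label{thm:measures}
There are properly ergodic structures $\mu_t\models T$, for $t\in(0,1)$, and pairwise disjoint analytic sets $Z_t\subseteq\Str_L$, each closed under isomorphism, such that $\mu_t(Z_t)=1$. In particular, the $\mu_t$ are pairwise distinct.
\end{theorem}

\begin{proof}
Let $\nu_t$ be the law of a random point of $\Omega$ whose first coordinate is $i$ with probability $2^{-i-1}$, and whose digits are further independent coin tosses, each equal to $1$ with probability $t$. This measure is atomless and positive on every cell. By the strong law of large numbers, it concentrates on the Borel set $\Omega_t$ of points in which the digit $1$ has limiting frequency $t$. So the Borel set
\[
S_t=\{w\in\Omega^\N\mid w\text{ is injective, and its range is dense in $\Omega$ and contained in }\Omega_t\}
\]
has $\nu_t^\N$-measure $1$.

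For $w\in\Omega^\N$, define $\pi(w)\in\Str_L$ by
\[
\pi(w)\models R(i_1,\dots,i_r)\quad\Longleftrightarrow\quad\bbM\models R(w_{i_1},\dots,w_{i_r}).
\]
The map $\pi$ is Borel and commutes with permutations of $\N$. So the image $\mu_t$ of $\nu_t^\N$ under $\pi$ is invariant. It is ergodic by the Hewitt--Savage law, since the preimage of an almost surely invariant set is almost surely invariant.

The set $Z_t=\pi[S_t]$ is closed under isomorphism. It is analytic, hence measurable, and $\mu_t(Z_t)=1$. Its members are copies of dense substructures of $\bbM$, so $\mu_t\models T$ by Theorem~\ref{thm:borel}(a). The sets $\Omega_t$ are pairwise disjoint, so the sets $Z_t$ are pairwise disjoint by Theorem~\ref{thm:borel}(b).

Finally, fix $w\in S_t$. Since $\nu_t$ is atomless, the range of almost every $v\in S_t$ misses the countable range of $w$. Then $\pi(v)\not\cong\pi(w)$, again by Theorem~\ref{thm:borel}(b). So every orbit inside $Z_t$ is null, and $\mu_t$ is properly ergodic.
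\end{proof}

We can now prove the main theorem. The equivalence of (1), (2), and (3) is \cite[Theorem~6.7]{AFKrP}.

\begin{theorem}\label{thm:main}
Let $F$ be a countable fragment of $\Lwow$ and let $\Sigma\subseteq F$ be a set of sentences. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item Some properly ergodic structure almost surely satisfies $\Sigma$.
\item Continuum-many properly ergodic structures almost surely satisfy $\Sigma$.
\item For some countable fragment $F'\supseteq F$ and some formula $\chi(\bar x)\in F'$, there is a complete $F'$-theory $T\supseteq\Sigma$ that has trivial dcl and a $\chi$-rooted model.
\item Condition \textup{(3)} holds with ``weakly $\chi$-rooted'' in place of ``$\chi$-rooted''.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(3)\rightarrow(4)$ and $(2)\rightarrow(1)$ are immediate.

$(4)\rightarrow(2)$: Apply Theorem~\ref{thm:measures} to $F'$, $T$, and $\chi$. The number cannot be larger, as $\Str_L$ carries at most continuum-many Borel probability measures.

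$(1)\rightarrow(3)$: Let $\mu\models\Sigma$ be properly ergodic, and take $F'$ and $\chi$ from Theorem~\ref{thm:null}. Almost every $M$ satisfies the countable set $\Sigma$, is $\chi$-rooted with respect to $F'$-types (Theorem~\ref{thm:rooted}), and has an $F'$-theory with trivial dcl (Corollary~\ref{cor:dcl}). Choose one such $M$ and let $T=\Th_{F'}(M)$.
\end{proof}

The analogue of Vaught's Conjecture in \cite[Corollary~4.8]{AFKrP} also follows, without the perfect set theorem used there.

\begin{corollary}
If a sentence $\varphi$ of $\Lwow$ holds almost surely in some properly ergodic structure, then $\varphi$ has continuum-many countable models up to isomorphism.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, some theory $T$ containing $\varphi$ satisfies the hypotheses of Theorem~\ref{thm:measures}. Choose one model from each set $Z_t$.
\end{proof}

\end{document}
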